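\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bn}{\mathbf n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}

\title{Integral intersection cohomology of the moduli space of Higgs bundles}
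\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be the moduli space of semistable $\GL(n,\C)$- or $\SL(n,\C)$-Higgs bundles on a curve of genus $g\geq2$, of degree not coprime to $n$. We prove that the intersection cohomology of $\M$ satisfies Poincar\'e duality over $\Z_{(p)}$ if and only if $p$ divides none of the numbers $(2g-2)\sum_{i<j}n_in_j$, where the $n_i$ are the ranks of the summands of a strictly polystable point of $\M$. At all these primes the intersection cohomology is free, and its Betti numbers in characteristic $p$ are the rational ones. In particular, Felisetti's formulas in rank 2 and genus 2 hold over $\Z[1/2]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$ and let $G$ be $\GL(n,\C)$ or $\SL(n,\C)$. We write $\M^G$ for the moduli space of semistable Higgs bundles of rank $n$ and degree $d$ on $C$, with fixed determinant and traceless Higgs field in the second case. We assume that $m=\gcd(n,d)\geq2$, so that $\M^G$ is singular.

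Felisetti \cite{F} computed the intersection cohomology of $\M^G$ for $g=n=2$. Her computation and its later extensions rest on the decomposition theorem, and so need rational coefficients. Over the integers the decomposition theorem is false, and even Poincar\'e duality for intersection cohomology may fail \cite{GSi}. Here we find, in every genus, rank and degree, exactly which primes must be inverted to restore duality. We then show that inverting them also removes all torsion.

A \emph{decomposition} is a sequence $\bn=(n_1,\dots,n_k)$ of $k\geq2$ positive multiples of $n/m$ with sum $n$. Set
\[
r(\bn)=(2g-2)\sum_{i<j}n_in_j,\qquad N=\prod_{\bn}r(\bn).
\]

\begin{thm}\label{duality}
For a prime $p$ the following are equivalent:
\begin{enumerate}
\item[(i)] $p$ does not divide $N$;
\item[(ii)] $IH^*(\M^G;\Z_{(p)})$ satisfies Poincar\'e duality;
\item[(iii)] the natural map from $IC(\M^G;\Z_{(p)})$ to its Verdier dual is an isomorphism;
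\item[(iv)] $IC(\M^G;\Z_{(p)})\otimes^L\Fp\cong IC(\M^G;\Fp)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{free}
The modules $IH^*(\M^G;\Z[1/N])$ and $IH^*_c(\M^G;\Z[1/N])$ are free, and the intersection pairing between them is perfect. Over any field of characteristic $p\nmid N$, the intersection Poincar\'e polynomial of $\M^G$ equals the rational one.
\end{thm}

In rank 2 one has $N=2g-2$. Together with \cite{F} this gives the following.

\begin{cor}
Let $g=n=2$ and $d=0$. Then $IH^*(\M^G;\Z[1/2])$ is free, with graded rank
\begin{align*}
IP_t(\M^{\SL})&=1+t^2+17t^4+17t^6,\\
IP_t(\M^{\GL})&=(1+t)^4(1+t^2+2t^4+2t^6).
\end{align*}
These formulas hold over every field of characteristic different from $2$. Poincar\'e duality fails over $\Z_{(2)}$.
\end{cor}

The primes dividing $N$ can be much larger than the rank. For $d=0$ they are the prime divisors of $g-1$ together with those in the following table.
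\[
\begin{array}{c|c|c|c|c|c|c}
n&2&3&4&5&6&7\\ \hline
p&2&2,3&2,3,5&2,3,5,7&2,3,5,7,11,13&2,3,5,7,11,17,19
\end{array}
\]
Thus in genus 2 duality at the prime 13 fails in rank 6 and holds again in rank 7. The largest exceptional prime is asymptotic to $n^2/2$ (Remark \ref{growth}). We do not compute the $p$-torsion of the intersection cohomology when $p$ divides $N$.

The proof goes as follows. Each stratum carries an obstruction to duality in the middle intersection cohomology of its link. If the stable summands are pairwise distinct, the transversal singularity is a hypertoric cone. We identify its obstruction with the top cohomology of an Aomoto complex of the braid arrangement, which is killed by $r(\bn)$. The remaining strata are handled by a proper map from a smooth space $X$ of parabolic Higgs bundles, which takes the place of the symplectic resolution used in \cite{F}. Its fibres over these strata are too small to create a new obstruction. For $p\nmid N$ the intersection cohomology is then a direct summand of the cohomology of a finite cover of $X$, which we prove to be free. For $p\mid N$ we must show that the local obstruction does not cancel globally. We do this by constructing a global class and evaluating it on a torus inside a stratum.

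With rational coefficients, the results of \cite{F} were extended to rank 2 in all genera by Mauri \cite{Mau}. For $\GL(n,\C)$, the intersection Betti numbers in every rank are determined by the work of Davison, Hennecart and Schlegel Mejia \cite{DHS}, combined with counts of Higgs bundles \cite{MS,Me}. Theorem \ref{free} makes all these formulas valid over $\Z[1/N]$. Integral cohomology in the smooth coprime case was studied by Markman \cite{Mar} and by Groechenig and Shen \cite{GSh}. We know of no earlier result of this kind for the singular moduli spaces.

The closest local results are Juteau's computation for minimal nilpotent orbits \cite{J}, which covers the case $k=2$ of Proposition \ref{link}, and the work of Braden and Mautner \cite{BM1,BM2}. They describe perverse sheaves on hypertoric varieties in characteristic $p$, relate them to hyperplane arrangements, and determine when the whole category is semisimple. Proposition \ref{link} is in that spirit, but concerns only the intersection complex with full support. Parabolic bundles were used to study the rational intersection cohomology of moduli of vector bundles in \cite{FST}.

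Section 2 reviews intersection cohomology over $\Z_{(p)}$, and Section 3 computes the hypertoric obstruction. In Section 4 we construct $X$, and in Section 5 we study its cohomology. The two theorems are proved in Section 6.

\section{Quick review of integral intersection cohomology}

Fix a prime $p$ and let $R=\Z_{(p)}$. Unless stated otherwise, coefficients are in $R$. Let $Y$ be an irreducible complex variety with a locally topologically trivial stratification by smooth connected subvarieties of even dimension. Let $Y^\circ$ be the open stratum, and let $s(y)$ be the dimension of the stratum containing $y$.

Let $A$ be a constructible complex, possibly for a finer stratification. We write $A\leq c$ at $y$ if the stalk $i_y^*A$ lies in degrees $\leq c-s(y)$. We write $A\geq c$ at $y$ if the costalk $i_y^!A$ lies in degrees $\geq c+s(y)$.

The intersection complex $IC$ is the unique extension of $R_{Y^\circ}[\dim Y]$, constructible for the given strata, which is $\leq-1$ and $\geq1$ at every point outside $Y^\circ$ \cite{GM}. As usual $IH^j(Y)=H^{j-\dim Y}(Y,IC)$. The same definition applies over $\Z$ or a field, and it commutes with localization of the coefficients.

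\begin{lem}\label{ext}
\begin{enumerate}
\item[(a)] Let $U$ be an open union of strata. If $A\leq c$ and $A'\geq c+2$ at all points outside $U$, then $\Hom(A,A')\to\Hom(A|_U,A'|_U)$ is bijective.
\item[(b)] Let $\nu\colon W\to Y$ be finite and let $A'\geq c$ at all points of $\nu(W)$. Then $H^j(W,\nu^!A')=0$ provided that $j<c+\dim Z-2\dim\nu^{-1}(Z)$ for every stratum $Z$ meeting $\nu(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut each $\nu^{-1}(Z)$ into smooth pieces $W'$ on which the $!$-restriction of $A'$ has locally constant cohomology. This restriction lies in degrees $\geq c+\dim Z-2\dim W'$, which gives (b). For (a), do the same with $W=Y\setminus U$. On each piece $A$ lies in degrees $\leq c-\dim Z$, and the $!$-restriction of $A'$ lies in degrees $\geq c+2-\dim Z$. There is no $\Hom$ or $\Ext^1$ between them, so morphisms extend uniquely across one piece at a time.
\end{proof}

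The Verdier dual $\D IC$ is $\geq1$ outside $Y^\circ$. Hence the orientation of $Y^\circ$ extends uniquely to a map $IC\to\D IC$. Its cone $\cP$ is the \emph{peripheral complex} \cite{GSi,CS}. It is $\geq0$ everywhere.

\begin{defn}
We say that $IH^*(Y;R)$ \emph{satisfies Poincar\'e duality} if the induced map
\[
R\Gamma(Y,IC)\longrightarrow R\Hom(R\Gamma_c(Y,IC),R)
\]
is a quasi-isomorphism, that is, if $H^*(Y,\cP)=0$.
\end{defn}

This means that the intersection pairing between $IH^*$ and $IH^*_c$ is perfect modulo torsion, and that the linking pairing on the torsion is perfect.

Let $y$ lie in a stratum $Z\neq Y^\circ$ of dimension $s$, and let $j$ be the inclusion of $Y\setminus\overline Z$. The two middle intersection cohomology groups of the link are
\[
L_y^{i}=\mathcal H^{i-s}(Rj_*j^*IC)_y,\qquad i=-1,0.
\]
They form local systems on $Z$. We call $y$, or $Z$, \emph{tame} if both vanish. The stalk of $IC$ at $y$ is the truncation of that of $Rj_*j^*IC$ to degrees $<-s$. So $y$ is tame exactly when $IC$ is $\leq-2$ and $\geq2$ at $y$. By convention $Y^\circ$ is tame.

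\begin{lem}\label{periph}
\begin{enumerate}
\item[(a)] If all strata are tame, then $\cP=0$ and $IC\otimes^L\Fp\cong IC(Y;\Fp)$.
\item[(b)] Suppose that $\cP$ vanishes off $Z$ in a neighbourhood of $Z$. Then in this neighbourhood $\cP$ is the torsion subsheaf of $L^0$, placed on $Z$ in degree $-s$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the universal coefficient theorem shows that $\D IC$ and $IC\otimes^L\Fp$ are $\leq-1$ and $\geq1$ outside $Y^\circ$.

For (b), the stalk of $\D IC$ at $y\in Z$ lies in degrees $\leq-s$ and is torsion in degree $-s$. The complex $i_Z^!\D IC$ lies in degrees $\geq1-s$ and is torsion-free in degree $1-s$. Apply the triangle $i_Z^!\to i_Z^*\to i_Z^*Rj_*j^*$ to $\D IC$. It shows that the stalk of $\D IC$ agrees with that of $IC$ in degrees $<-s$, and is the torsion subgroup of $L^0_y$ in degree $-s$.
\end{proof}

\section{Local structure of the moduli space}

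Until Section 6 we work with $\M=\M^{\GL}$. We denote a Higgs bundle $(V,\Phi)$ by $V$, and take $\Ext$ groups in the category of Higgs sheaves. Recall that
\begin{equation}\label{RR}
\Ext^2(V,V')=\Hom(V',V)^*,\qquad \sum_i(-1)^i\dim\Ext^i(V,V')=-(2g-2)\rk V\rk V'.
\end{equation}

\subsection{Strata and local models}

A point of $\M$ is a sum $V=\bigoplus V_i^{\oplus\alpha_i}$, where the $V_i$ are pairwise non-isomorphic stable Higgs bundles of slope $d/n$. Fixing the ranks $n_i$ and the multiplicities $\alpha_i$ gives a smooth connected stratum of dimension
\[
s=2\sum_i g_i,\qquad g_i=1+(g-1)n_i^2\geq2.
\]
We call the stratum \emph{multiplicity-free} if all $\alpha_i=1$. These strata are the stable locus $\M^\circ$ and the strata $Z_\bn$ attached to decompositions $\bn$.

We use the following local model \cite[\S5, \S7]{Da}. \'Etale locally at $V$, the map from the moduli stack to $\M$ is isomorphic to
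\[
[\mu^{-1}(0)/\mathrm{Aut}(V)]\longrightarrow \mu^{-1}(0)/\!/\mathrm{Aut}(V),
\]
where $\mu$ is the Yoneda square, that is, the moment map on the symplectic space $\Ext^1(V,V)$. In particular $\M$ is locally the product of a stratum and a cone, so Section 2 applies.

\subsection{The hypertoric cone}

Fix a decomposition $\bn$ with $k$ parts, and put $r=r(\bn)$ and $h=r-k+1$. Consider the graph with vertices $1,\dots,k$ and
\[
w_{ij}=\dim\Ext^1(V_i,V_j)=(2g-2)n_in_j
\]
edges between $i$ and $j$. It has $r$ edges. An edge $e$ joining $i<j$ defines a character $\chi_e=t_i-t_j$ of the torus $\mathbb T=(\C^*)^k/\C^*$. Let $T^*\C^r$ have coordinates $a_e,b_e$ of weights $\chi_e,-\chi_e$. The transversal cone to $Z_\bn$ is
\[
Y=\mu^{-1}(0)/\!/\mathbb T,\qquad \mu=\sum_ea_eb_e\chi_e,\qquad\dim Y=2h.
\]
The edges on which a closed orbit is nonzero divide the vertices into connected blocks, and these partitions index the strata of $Y$. So the strata of $\M$ whose closure contains $Z_\bn$ are multiplicity-free, and are obtained by merging parts of $\bn$.

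For a real character $\theta=\sum\theta_it_i$ and a set $S$ of vertices, put $\theta(S)=\sum_{i\in S}\theta_i$. Call $\theta$ \emph{generic} if $\theta(S)\neq0$ for every proper nonempty $S$. A point is $\theta$-semistable if $\theta$ lies in the cone spanned by the weights of its nonzero coordinates. Let $\tilde Y$ be the GIT quotient of $\mu^{-1}(0)$ for the generic character $\sum_j(t_1-t_j)$. We need two standard facts on hypertoric varieties \cite{Ko,HS,PW}.
\begin{enumerate}
\item[(H1)] The map $\varpi\colon\tilde Y\to Y$ is a projective resolution, an isomorphism over $Y^\circ$, and semismall for the above strata. The inclusion $\varpi^{-1}(0)\subset\tilde Y$ is a homotopy equivalence.
\item[(H2)] The cohomology $H^*(\tilde Y;\Z)$ is free and vanishes in odd degrees. Regard characters as first Chern classes. Then $H^{2h}(\tilde Y;\Z)$ has rank $(k-1)!$ and is spanned by the monomials $u_T=\prod_{e\notin T}\chi_e$, where $T$ runs over the spanning trees.
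\end{enumerate}
The $u_T$ are the facet monomials in the Stanley--Reisner presentation of the cohomology. The rank counts the components of $\varpi^{-1}(0)$, which correspond to the orderings of the vertices starting with $1$.

Let $Q\subset R[t_1,\dots,t_k]$ be the $R$-span of the $u_T$. Let $\mathsf A^\bullet$ be the $R$-algebra of differential forms on $\mathrm{Lie}\,\mathbb T$ generated by the $d\log\chi_e$, and put
\[
\Pi=\prod_e\chi_e,\qquad \eta=\sum_ed\log\chi_e .
\]
The forms $\bigwedge_{e\in T}d\chi_e$ all agree up to sign; call one of them $\mathrm{vol}$. Then $\omega\mapsto\Pi\omega/\mathrm{vol}$ identifies $\mathsf A^{k-1}$ with $Q$. By Arnold's theorem \cite{Ar}, $\mathsf A^{k-1}$ is free of rank $(k-1)!$. Hence (H2) gives
\[
Q\cong H^{2h}(\tilde Y).
\]
Let $Q'\subset Q$ correspond to $\eta\wedge\mathsf A^{k-2}$. It is spanned by the polynomials
\[
v_F=\Big(\prod_{e\notin F}\chi_e\Big)\sum_{i\in S,\,j\notin S}\frac{w_{ij}}{t_i-t_j},
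\]
where $F$ is a spanning forest with two components, on the vertex sets $S$ and $S^c$.

An \emph{orientation} $\ep$ selects one of $a_e,b_e$ for each edge; let $\chi_e^\ep$ be the weight of the selected coordinate. The orientation is \emph{strongly connected} unless there is a proper nonempty $S$ with $\chi_e^\ep(S)\geq0$ for all $e$. For generic $\theta$ define
\[
u(\ep,\theta)=\sum_{T}\ \prod_{e\notin T}\chi_e^\ep\ \in Q,
\]
where the sum is over the spanning trees $T$ such that $\theta$ lies in the cone spanned by $\{\chi_e^\ep\}_{e\in T}$.

\begin{lem}\label{comb}
\begin{enumerate}
\item[(a)] The class of $u(\ep,\theta)$ in $Q/Q'$ does not depend on $\theta$.
\item[(b)] For fixed $\theta$ the $u(\ep,\theta)$ span $Q$, and those with $\ep$ not strongly connected span $Q'$.
\item[(c)] One has $rQ\subset Q'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\theta$ cross the wall $\theta(S)=0$ at a general point $\theta_0$. The trees which enter or leave the sum have the form $F\cup\{e\}$. Here $F$ is a forest with components $S,S^c$ whose cone contains $\theta_0$, and $e$ is any edge between $S$ and $S^c$. Such a tree occurs on the side where $\theta(S)$ has the sign of $\chi^\ep_e(S)$. So each $F$ contributes $\pm v_F$ to the jump.

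(b) If $\ep$ is not strongly connected, take $S$ as in the definition. Then $u(\ep,\theta)=0$ when $\theta(S)<0$, so $u(\ep,\theta)\in Q'$ for all $\theta$ by (a).

Next fix a forest $F$ and an orientation of the edges outside it, and sum $u(\ep,\theta)$ over all orientations of $F$. If a tree omits an edge of $F$, its contributions cancel in pairs on reversing that edge. When $F=T$ is a spanning tree, exactly one orientation of $T$ has $\theta$ in its cone, so the sum is $\pm u_T$.

Now let $F$ have two components $S,S^c$, named so that $\theta(S)>0$. Orient all edges between them so that $\chi^\ep_e(S)=1$. No orientation in the sum is then strongly connected. Each tree containing $F$ contributes exactly once, so the sum is $\pm v_F$.

(c) Contraction $\partial$ with the Euler vector field is a derivation of $\mathsf A^\bullet$ with $\partial\eta=r$. For $\omega\in\mathsf A^{k-1}$ we get $0=\partial(\eta\wedge\omega)=r\omega-\eta\wedge\partial\omega$.
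\end{proof}

\subsection{The obstruction along $Z_\bn$}

Let $\fS$ be the group of permutations of $\{1,\dots,k\}$ preserving the $n_i$. It acts on $Q/Q'$ by permuting the $t_i$. Ordering the summands gives an $\fS$-cover $\tilde Z_\bn\to Z_\bn$.

\begin{prop}\label{link}
Suppose that all the other strata whose closure contains $Z_\bn$ are tame. Then along $Z_\bn$ one has $L^{-1}=0$, and $L^0$ is the local system associated with the cover $\tilde Z_\bn$ and the $\fS$-module $Q/Q'$. In particular $L^0$ is killed by $r(\bn)$.
\end{prop}

\begin{proof}
Since $Y$ is a cone, the stalks are $L^i=H^i(Y\setminus0,IC)$. By (H1), the complex $\cF=R\varpi_*R[2h]$ is $\leq0$ and $\geq0$ everywhere. Lemma \ref{ext}(a) therefore gives maps $\iota\colon IC\to\cF$ and $q\colon\cF\to IC$ on $Y\setminus0$, with $q\iota=\mathrm{id}$.

\emph{Step 1: reduction to $\tilde Y$.} By (H1) and (H2) there is an exact sequence
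\[
0\to H^{-1}(Y\setminus0,\cF)\to H_{2h}(\varpi^{-1}(0))\to H^{2h}(\tilde Y)\to H^0(Y\setminus0,\cF)\to0 .
\]
The middle map is the intersection form of a fibre of a semismall map. It is rationally invertible \cite{dCM} and its source is free, so it is injective. Hence $L^{-1}=0$, and $q$ induces a surjection $\varphi\colon Q\to L^0$.

\emph{Step 2: Lagrangian cycles.} Let $\Lambda_\ep\subset\tilde Y$ be the locus where the coordinates not selected by $\ep$ vanish. It is empty, or smooth and irreducible of dimension $h$. For the character $\theta$ defining $\tilde Y$ we claim that
\begin{equation}\label{class}
[\Lambda_\ep]=(-1)^hu(\ep,\theta).
\end{equation}

The torus $(\C^*)^r$, scaling each pair $a_e,b_e$ with opposite weights, has one fixed point $p_T$ for each spanning tree. The equivariant cohomology of $\tilde Y$ is free by (H2), so it suffices to check \eqref{class} equivariantly at these points. Lift $\chi_e$ to the equivariant class of the line bundle of which $a_e$ is an invariant section. This class vanishes at $p_T$ when $e\in T$. So only the term indexed by $T$ can survive at $p_T$, and this term is present exactly when $p_T\in\Lambda_\ep$. In that case it is $\prod_{e\notin T}(-\chi_e^\ep)$, which is the Euler class of the normal space. This proves the claim.

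\emph{Step 3: the kernel of $\varphi$.} Let $W\subset Y$ be defined by $a_eb_e=0$ for all $e$. Its preimage is $\bigcup\Lambda_\ep$, so $H^0_W(Y,\cF)$ is free on the nonempty $\Lambda_\ep$. It surjects onto $Q$ by Lemma \ref{comb}(b).

A stratum with $l$ blocks containing $r'$ edges in total has dimension $2(r'-k+l)$, and $W$ meets it in at most half this dimension. By tameness and Lemma \ref{ext}(b), the cohomology of $IC$ on $Y\setminus0$ with supports in $W\setminus Y^\circ$ vanishes in degrees $\leq1$. Hence
\[
H^0_{W\setminus0}(Y\setminus0,IC)=H^{BM}_{2h}(W\cap Y^\circ).
\]
A closed orbit over $W$ is supported on a union of directed cycles. So the components of $W\cap Y^\circ$ correspond to the strongly connected orientations. The map $q$ sends $[\Lambda_\ep]$ to the corresponding generator if $\ep$ is strongly connected, and to zero otherwise. By Lemma \ref{comb}(b), $Q'\subset\ker\varphi$.

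Conversely, let $z\in H^0_W(Y,\cF)$ represent an element of $\ker\varphi$. Then $q(z)=\delta\xi$ for some $\xi\in H^{-1}(Y\setminus W,IC)$, where $\delta$ is the connecting map. The element $z-\delta\iota(\xi)$ has the same image in $Q$ as $z$, and is killed by $q$. So it involves no strongly connected orientation. Thus $\ker\varphi=Q'$.

\emph{Step 4: monodromy.} In the moduli stack, deform to the normal cone of the substack of polystable objects lying over $Z_\bn$, and pass to good moduli spaces. By the local model, this family is locally a product with fibre $Y$ along $Z_\bn\times\mathbb A^1$. So the monodromy can be computed on the normal cone.

The normal cone is a bundle with fibre $Y$. Its transition maps come from linear symplectic automorphisms of $T^*\C^r$ which permute the weight spaces by an element of $\fS$. The group of these automorphisms has identity component $\prod_{i<j}\GL(w_{ij},\C)$, which acts trivially on $L^0$. The component labelled by $\sigma\in\fS$ contains a signed permutation of the coordinates. This permutes the components of $W\cap Y^\circ$, say by $\ep\mapsto\ep'$, and we have $\sigma u(\ep,\theta)=u(\ep',\sigma\theta)$. By \eqref{class} and Lemma \ref{comb}(a), it acts on $Q/Q'$ as $\sigma$.
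\end{proof}

Let $\fS'\subset\fS$ be the subgroup fixing $1$ and $2$.

\begin{lem}\label{inv}
If $p$ divides $r$ but not $|\fS'|$, then $Q/Q'$ contains a nonzero $\fS'$-invariant element.
\end{lem}

\begin{proof}
Put $\eta_0=\eta-r\,d\log(t_1-t_2)$, and let $Q_0'\subset Q$ correspond to $\eta_0\wedge\mathsf A^{k-2}$. The $\fS'$-modules $Q/Q'$ and $Q/Q_0'$ have the same reduction modulo $p$. Taking $\fS'$-invariants is exact, so it suffices to find an invariant element of infinite order in $Q/Q_0'$.

Set $t_1=0$ and $t_2=1$, and maximize $|\Pi|$ over $t_3,\dots,t_k\in[0,1]$. A maximum point $\tau$ has distinct coordinates, so $\eta_0$ vanishes at $\tau$ along this slice. It also vanishes on the Euler vector field. Hence $\eta_0(\tau)=0$, and every polynomial in $Q_0'$ vanishes at $\tau$. The polynomial $\Pi/\prod_{j\geq2}(t_1-t_j)\in Q$ does not vanish there. It is $\fS'$-invariant because the $w_{ij}$ are even.
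\end{proof}

\section{Construction of the parabolic space and proof of semismallness}

Fix a point $o\in C$. Let $\M^+$ be the moduli space of semistable pairs $(V,\Phi\colon V\to V\otimes K_C(o))$ of rank $n$ and degree $d$ \cite{N}. The natural map $\kappa\colon\M\to\M^+$ is proper and injective, so we regard $\M$ as a closed subset of $\M^+$.

Let $X$ be the moduli space of triples $(V,\Phi,\ell)$, where $(V,\Phi)$ is such a semistable pair and $\ell\subset V_o$ is a line, subject to two conditions:
\begin{itemize}
\item the residue of $\Phi$ maps $V_o$ into $\ell$ and kills $\ell$;
\item no proper $\Phi$-invariant subbundle of slope $d/n$ contains $\ell$.
\end{itemize}
This is the moduli space of stable strongly parabolic Higgs bundles with a small weight on $\ell$. For such a weight, semistability implies stability. So $X$ is smooth and quasi-projective, of dimension
\[
\dim X=2(g-1)n^2+2n=\dim\M+2(n-1),
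\]
and its Hitchin map is proper \cite{Y1,Y2}. Hence the forgetful map $\pi\colon X\to\M^+$ is proper.

The preimage $\pi^{-1}(\M)$ is the locus where the residue vanishes. Indeed, if all Jordan--H\"older factors have zero residue, the image of the residue lies in the last proper step of a Jordan--H\"older filtration. It therefore cannot be $\ell$.

We only need semismallness over the strata of $\M$. The following estimate adapts an argument of Crawley-Boevey \cite[\S6]{CB}.

\begin{prop}\label{small}
Let $y=\bigoplus V_i^{\oplus\alpha_i}\in\M$. Then
\[
2\dim\pi^{-1}(y)\leq\dim X-s(y)-2\sum_i(g_i-1)(\alpha_i-1).
\]
\end{prop}

\begin{proof}
Let $\mathfrak N$ be the stack of semistable Higgs bundles with associated graded $y$. We filter $V=V^0\in\mathfrak N$ as follows. Given $V^t\neq0$, choose $i_t$ such that $m_t=\dim\Hom(V^t,V_{i_t})>0$, taking $i_t=i_{t-1}$ whenever possible. Let $V^{t+1}$ be the kernel of the resulting surjection $V^t\to V_{i_t}^{\oplus m_t}$.

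Fix one of the finitely many possible sequences $(i_t,m_t)$. By \eqref{RR}, passing from $V^{t+1}$ to $V^t$ increases the dimension of the stack of filtered objects by at most
\[
(2g-2)m_tn_{i_t}\rk V^{t+1}+m_t\dim\Hom(V^{t+1},V_{i_t})-m_t^2 .
\]
The first terms add up to
\[
(g-1)n^2-\sum_t(g_{i_t}-1)m_t^2\leq(g-1)n^2-\sum_i(g_i-1)\alpha_i .
\]
The second term is $m_tm_{t+1}$ if $i_{t+1}=i_t$, and zero otherwise. So on a maximal interval $[a,b]$ where $i_t$ is constant, the last two terms add up to
\[
-\tfrac12\Big(m_a^2+m_b^2+\sum_{a\leq t<b}(m_t-m_{t+1})^2\Big)\leq-1 .
\]
Every $i$ occurs on at least one such interval. Therefore
\[
\dim\mathfrak N\leq(g-1)n^2-\sum_i\big(1+(g_i-1)\alpha_i\big).
\]
Choosing $\ell$ and removing the scalar automorphisms gives $\dim\pi^{-1}(y)\leq\dim\mathfrak N+n$, and the claim follows.
\end{proof}

Put $\mathcal G=R\pi_*R_X[\dim X]$. This complex is self-dual. By Proposition \ref{small}, $\kappa^*\mathcal G\leq0$ and $\kappa^!\mathcal G\geq0$ at all points of $\M$. At points which are not multiplicity-free, these bounds improve to $\leq-2$ and $\geq2$.

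\begin{prop}\label{split}
Suppose that $p\nmid n$, and let $U\subset\M$ be a nonempty open union of tame strata.
\begin{enumerate}
\item[(a)] On $\M^+\setminus(\M\setminus U)$, the complex $\kappa_*IC$ is a direct summand of $\mathcal G$.
\item[(b)] If $Z$ is a stratum which is not multiplicity-free and $U\cup Z$ is open, then $Z$ is tame.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Over $\M^\circ$, the zero scheme of the residue is the bundle with fibres $\mathbb P(V_o)=\mathbb P^{n-1}$. It is smooth, of codimension $n-1$ in $X$. The residue is a section of $\Hom(V_o/\ell,\ell)$, so the normal bundle restricts to the cotangent bundle on each fibre. Pullback and integration along the fibres give the outer maps in a sequence
\[
IC\longrightarrow\kappa^!\mathcal G\longrightarrow\kappa^*\mathcal G\longrightarrow IC
\]
on $\M^\circ$. The middle map is multiplication by the Euler class of the normal bundle, so the composite is $(-1)^{n-1}n$. By Lemma \ref{ext}(a), the outer maps extend to $U$ and the composite is still $(-1)^{n-1}n$. This is a unit in $R$.

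(b) Let $s=\dim Z$. At a general point $y\in Z$, the stalk of $i_Z^*\mathcal G$ lies in degrees $\leq-s-2$, and that of $i_Z^!\mathcal G$ lies in degrees $\geq2-s$. Let $j$ be the inclusion of $\M^+\setminus\overline Z$. Then $Rj_*j^*\mathcal G$ has no cohomology at $y$ in degrees $-s-1$ and $-s$. By (a), $L_y^{-1}$ and $L^0_y$ are summands of these two groups.
\end{proof}

\section{Absence of torsion on the parabolic space}

Fix $L_0\in\Pic^d(C)$. For a variety or stack $Y$ with a map to $\Pic^d(C)$, let $\widehat Y$ be its pullback along
\[
\Pic^0(C)\to\Pic^d(C),\qquad L\mapsto L_0\otimes L^{n}.
\]
This is an \'etale cover of degree $n^{2g}$. For moduli spaces, the map to $\Pic^d(C)$ is the determinant.

\begin{prop}\label{Xfree}
If $p\nmid n$, then $H^*(\widehat X;R)$ is free.
\end{prop}

We reduce this to symmetric powers of $C$. The tools are the stratification of chains by generic type, as in \cite{GHS,MS}, and the approximation of stacks of bundles by Quot schemes \cite{BGL}. Compare the treatment of rational motives in \cite{HPL}.

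\begin{lem}\label{sym}
Let $B$ be a product of symmetric powers of $C$, with any map to $\Pic^d(C)$. If $p\nmid n$, then $H^*(\widehat B;R)$ is free.
\end{lem}

\begin{proof}
Extend scalars to the ring of integers of $\mathbb Q_p(\mu_n)$. The cohomology becomes a sum of groups $H^*(B,\mathcal L)$, with $\mathcal L$ of rank one and of order dividing $n$. By the K\"unneth formula we may take $B=\Sym^aC$. For trivial $\mathcal L$ the group is free by Macdonald \cite{Mac}.

Otherwise $\mathcal L$ comes from the Jacobian, and its reduction $\overline{\mathcal L}$ to the residue field is nontrivial. For $a\gg0$, $\Sym^aC$ is a projective bundle over the Jacobian, so $\overline{\mathcal L}$ has no cohomology. Each $\Sym^aC$ is an ample divisor in $\Sym^{a+1}C$. The Lefschetz hyperplane theorem therefore gives $H^j(\Sym^aC,\overline{\mathcal L})=0$ for $j<a$, and Poincar\'e duality gives the same for $j>a$. Cohomology over the residue field is thus concentrated in one degree, so there is no torsion.
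\end{proof}

\begin{proof}[Proof of Proposition \ref{Xfree}]
\emph{Step 1: reduction to the fixed locus.} Let $\C^*$ scale the Higgs field. The Hitchin map is proper, so the fixed locus is projective and every orbit has a limit at $0$. The Bia{\l}ynicki-Birula decomposition of $\widehat X$ is rationally perfect. If the fixed components have free cohomology, its connecting maps are torsion maps into free modules, hence zero. So it suffices to treat $\widehat X_0$, for a component $X_0$ of the fixed locus of $X$.

\emph{Step 2: decomposable cycles.} We use Kresch's Chow groups for stacks of finite type with affine stabilizers. They satisfy excision, and homotopy invariance for vector bundle stacks \cite{Kr}.

Call a class in $\CH(\widehat X_0\times\mathcal Y)$ \emph{decomposable} if it is a composite of correspondences $\gamma\circ u$. Here $u\in\CH(\widehat X_0\times B)$ and $\gamma\in\CH(B\times\mathcal Y)$, for some smooth projective $B$, possibly disconnected, with $H^*(B;R)$ free. Decomposable classes form a graded subgroup. Call $\mathcal Y$ \emph{good} if all classes are decomposable.

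If $\widehat X_0$ is good, its diagonal is decomposable. Then $H^*(\widehat X_0;R)$ is a summand of some $H^*(B;R)$, and we are done. We use the following properties.
\begin{enumerate}
\item[(a)] Every $B$ as above is good.
\item[(b)] Open substacks of a good stack are good, and so are affine bundles and vector bundle stacks over it.
\item[(c)] A stack with a finite stratification by good stacks is good.
\item[(d)] A smooth stack is good if vector bundles over it contain good open subsets whose complements have arbitrarily large codimension.
\end{enumerate}
For (a), take $\gamma$ to be the diagonal. For (b), flat pullback is surjective. For (c), extend $\gamma$ from an open stratum and use excision. For (d), given a class, choose the codimension so large that pullback to the open subset is injective in its degree. Decompose the pullback, extend $\gamma$ to the vector bundle, and descend it by homotopy invariance.

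\emph{Step 3: chains.} Let $\mathcal C$ be the orbifold curve obtained from $C$ by giving $o$ order $2$. The points of $X$ can be viewed as Higgs bundles on $\mathcal C$ \cite{BMW}. The fixed points are the graded ones. After twisting the graded pieces by powers of the canonical bundle, they become chains $E_0\to\dots\to E_l$ of vector bundles on $\mathcal C$. Stability is an open condition, and trivializing $\ell$ gives a universal family. So $X_0\times B\C^*$ is an open substack of the stack of all chains.

The generic fibre of a chain is a direct sum of interval representations $I_{[a,b]}$ of the quiver $0\to\dots\to l$. Order the intervals lexicographically by $(b,a)$. Then
\[
I<I'\quad\Longrightarrow\quad\Hom(I,I')=0\ \text{ and }\ \Ext^1(I',I)=0 .
\]
So the sum of the summands in an initial segment is a canonical subrepresentation. Saturating these gives a canonical filtration of the chain. Its graded pieces are \emph{elementary} chains: injective maps $E_a\to\dots\to E_b$ between bundles of equal rank.

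The generic type is semicontinuous in families. Where it is constant, the degrees of the steps of the filtration are upper semicontinuous. As for Harder--Narasimhan filtrations, fixing the numerical invariants of the pieces therefore gives a locally finite stratification. Each stratum is the stack of iterated extensions of elementary chains with those invariants.

Extensions of a chain $E''$ by a chain $E'$ are computed by the hypercohomology of
\[
\bigoplus_j\mathcal Hom(E''_j,E'_j)\longrightarrow\bigoplus_j\mathcal Hom(E''_j,E'_{j+1}).
\]
For the extensions occurring here, $\Ext^1$ vanishes at the generic point. So the cokernel is a torsion sheaf and $\mathbb H^2=0$. Each stratum is thus an iterated vector bundle stack over a product $\mathcal E$ of stacks of elementary chains. The determinant factors through $\mathcal E$.

\emph{Step 4: elementary chains.} Consider the scheme of flags of full rank subsheaves
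\[
E_a\subset\dots\subset E_b\subset\mathcal O(c\,o)^{\oplus\rho}
\]
on $\mathcal C$, with fixed numerical invariants. It is an iterated Quot scheme of torsion quotients, hence smooth and projective. The fixed points of $(\C^*)^\rho$ are direct sums of flags of rank one, so the fixed components are products of symmetric powers of $C$. Let $\mathcal Q$ be a product of such schemes, one for each factor of $\mathcal E$. The torus preserves the map to $\Pic^d(C)$, so it acts on $\widehat{\mathcal Q}$. The Bia{\l}ynicki-Birula decomposition, Lemma \ref{sym} and (a)--(c) show that $\widehat{\mathcal Q}$ is good.

Let $\mathcal U\subset\mathcal E$ be open and of finite type. For $c\gg0$ the spaces $\Hom(E_b,\mathcal O(c\,o)^{\oplus\rho})$ form a vector bundle over $\mathcal U$, and the injective maps in it form an open subset of $\mathcal Q$. A map which is not injective is degenerate at every point, and evaluation at any given finite set of ordinary points is onto for $c\gg0$. So the codimension of these maps tends to infinity with $c$. By (d), $\widehat{\mathcal U}$ is good.

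It now follows from (b) and (c) that $\widehat X_0\times B\C^*$ is good. Since $\widehat X_0$ is open in a line bundle over this stack, it is good too.
\end{proof}

\section{Intersection cohomology of $\M^{\GL}$ and $\M^{\SL}$}

Tensor product with Higgs line bundles gives an isomorphism
\begin{equation}\label{prod}
\widehat\M\cong\M^{\SL}\times\Pic^0(C)\times H^0(K_C).
\end{equation}
So $(\det,\mathrm{tr})\colon\M\to\Pic^d(C)\times H^0(K_C)$ is a locally trivial fibration with fibre $\M^{\SL}$. Up to a shift, $IC$ and $\cP$ are locally pulled back from the fibre. In particular conditions (iii) and (iv) of Theorem \ref{duality} do not depend on $G$.

\subsection{Primes not dividing $N$}

\begin{prop}\label{goodp}
If $p\nmid N$, then $p\nmid n$ and all strata of $\M$ are tame.
\end{prop}

\begin{proof}
The decomposition into $m$ equal parts has $r=(g-1)n(n-n/m)$, so $p\nmid n$. Now argue by decreasing induction on the dimension of the strata. A stratum $Z_\bn$ is tame by Proposition \ref{link}, because $r(\bn)$ is a unit. Any other singular stratum is tame by Proposition \ref{split}(b).
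\end{proof}

By Lemma \ref{periph}(a), condition (i) of Theorem \ref{duality} implies (ii), (iii) and (iv).

\begin{proof}[Proof of Theorem \ref{free}]
The groups are finitely generated, so we may work over $R$ for each $p\nmid N$. By Propositions \ref{goodp} and \ref{split}(a), $\kappa_*IC$ is a summand of $\mathcal G$ on all of $\M^+$. Pulling back to $\widehat{\M^+}$ shows that $IH^j(\widehat\M)$ is a summand of $H^{j+2n-2}(\widehat X)$, which is free by Proposition \ref{Xfree}.

The group $IH^*(\M^{\GL})$ is a summand of $IH^*(\widehat\M)$ by transfer, and $IH^*(\M^{\SL})$ is a summand by \eqref{prod}. So both are free. Self-duality of $IC$ gives the statements on compact supports and on the pairing. Finally, (iv) and freeness give $IH^*(\M^G;\Fp)=IH^*(\M^G;R)\otimes\Fp$.
\end{proof}

\subsection{Primes dividing $N$}

\begin{proof}[End of the proof of Theorem \ref{duality}]
Let $p\mid N$. Since (iii) implies (ii), it remains to show that (ii) and (iv) fail.

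Choose $\bn$ with $p\mid r(\bn)$ and with the number $k$ of parts minimal. Write $Z=Z_\bn$, $\tilde Z=\tilde Z_\bn$ and $s=\dim Z$. By minimality and Proposition \ref{link}, applied inductively, all other strata whose closure contains $Z$ are tame. By Lemma \ref{periph} and Proposition \ref{link}, near $Z$ the complex $\cP$ is the local system on $Z$ attached to $Q/Q'$, placed in degree $-s$.

We claim that $p\nmid|\fS'|$. Otherwise some value $a$ occurs at least $p$ times among $n_3,\dots,n_k$. Then $k>2$, and the decomposition $(pa,n-pa)$ contradicts minimality. So Lemma \ref{inv} provides a nonzero $\fS'$-invariant element $v\in Q/Q'$.

In particular, the costalk of $IC$ at a point of $Z$ has nonzero torsion in degree $s+1$. The costalk of $IC\otimes^L\Fp$ is then nonzero in degree $s$. So (iv) fails.

We now construct a nonzero class in $H^{2-s}(\M,\cP)$. Let $\M_i$ be the moduli space of semistable Higgs bundles of rank $n_i$ and slope $d/n$. The direct sum map
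\[
\nu\colon\M_1\times\dots\times\M_k\longrightarrow\M
\]
is finite, with image $\overline Z$, and $\nu^{-1}(Z)=\tilde Z$. On $\tilde Z$ the complex $\nu^!\cP$ is constant, so $v$ defines a class in $H^{-s}(\tilde Z,\nu^!\cP)$. The strata in $\overline Z\setminus Z$ have dimension at most $s-2$, and $\cP\geq0$. By Lemma \ref{ext}(b), the cohomology of $\nu^!\cP$ with supports in the complement of $\tilde Z$ vanishes in degrees $\leq1-s$. Hence $v$ extends to $\prod\M_i$.

Let $\det_i$ be the determinant map of $\M_i$, and identify the first cohomology groups of all components of $\Pic(C)$. Choose two members $\alpha,\beta$ of an integral basis, and put
\[
\zeta={\det}_1^*\alpha\cup{\det}_2^*\beta .
\]
The adjunction $\nu_*\nu^!\cP\to\cP$ sends $\zeta\cup v$ to a class in $H^{2-s}(\M,\cP)$. Restricting this class to $Z$ and pulling it back to $\tilde Z$ gives
\begin{equation}\label{trace}
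\sum_{\sigma\in\fS}\sigma(\zeta)\otimes\sigma(v)\ \in H^2(\tilde Z;Q/Q').
\end{equation}

The moduli space of stable vector bundles is a fibre bundle over the Picard variety, with connected fibres. So there are loops $\gamma_1,\gamma_2$ of stable bundles, of ranks $n_1,n_2$ and slope $d/n$, on whose determinants $(\alpha,\beta)$ takes the values $(1,0)$ and $(0,1)$ respectively. For $i\geq3$ fix a stable bundle of rank $n_i$ and slope $d/n$. Give the $i$-th bundle the Higgs field $\phi_i\cdot\mathrm{id}$, where the $\phi_i\in H^0(K_C)$ are distinct. The summands are then pairwise non-isomorphic, so we obtain a map $S^1\times S^1\to\tilde Z$.

On this torus $\sigma(\zeta)$ has integral $1$ if $\sigma\in\fS'$, and $0$ otherwise. So \eqref{trace} evaluates to $|\fS'|\,v\neq0$. Thus $H^*(\M,\cP)\neq0$, and (ii) fails for $\GL(n,\C)$.

If the peripheral complex of $\M^{\SL}$ had no cohomology, the Leray spectral sequence of the locally trivial fibration $(\det,\mathrm{tr})$ would give $H^*(\M,\cP)=0$. So (ii) fails for $\SL(n,\C)$ as well.
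\end{proof}

\begin{rem}\label{growth}
Let $d=0$ and $n\geq3$. Then $r(\bn)=(2g-2)\big(\binom n2-\sum_i\binom{n_i}2\big)$. By Gauss's theorem on triangular numbers, every integer $t\geq0$ equals $\binom a2+\binom b2+\binom c2$ for some $a,b,c\geq1$. The Cauchy--Schwarz inequality gives $a+b+c\leq3+\sqrt{6t}$. Completing $(a,b,c)$ by parts equal to $1$, we see that every prime between $\binom n2-(n-3)^2/6$ and $\binom n2$ divides $N$. By the prime number theorem, for fixed $g$ the largest prime at which Poincar\'e duality fails is asymptotic to $n^2/2$.
\end{rem}

\end{document}
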